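# Fixed Templates for Invariants of Vector Addition Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inductive invariants that witness non-reachability in vector addition systems with states (VASS), with or without disequality tests. Leroux proved that Presburger-definable invariants always exist. His theorem does not say which linear inequalities they need, or how large they are.

We show that every VASS has a finite set of linear forms and a single modulus that suffice for *all* sources and targets. Only the constant terms of the inequalities depend on the instance, and their bit length is polynomial. When the VASS is part of the input, we give an Ackermannian bound on the size of invariants, primitive recursive in each fixed dimension. No primitive recursive bound holds in general.

Both results concern one explicit finite abstraction, similar to the region graph of a timed automaton. We prove that it is exact by turning its paths into runs.

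## 1 Introduction

A safety proof for an infinite-state system is much easier to find when its vocabulary is known in advance. Timed automata are the classical example. Their region abstraction [2] compares a fixed list of expressions with constants, and it decides reachability exactly. Template-based program analysis [24] follows the same plan: one chooses linear forms and searches for the constants. In general, however, nothing guarantees that a finite choice of forms is enough.

For VASS, or equivalently Petri nets, Leroux [16] showed that non-reachability always has a Presburger-definable inductive invariant as a witness. This leaves all of Presburger arithmetic as the search space. Chistikov, Leroux, Sinclair-Banks, and Waldburger [6] found a much smaller space of witnesses for one-counter automata with disequality tests. They also pointed to the goal of narrowing the search for invariants in general VASS.

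There is a reason to doubt that fixed templates could work. Consider a VASS that guesses $x=y$ and then performs $a$ rounds of the weak doubling of Hopcroft and Pansiot [13], where $a$ is a counter value of the source. Its reachable configurations satisfy $y\le 2^a x$, and this is tight. Nesting the construction gives non-elementary slopes. So, even in one fixed VASS, the faces of reachability sets can point in infinitely many directions. In this paper we show that invariants need only finitely many.

**Our contributions.**

1. *Fixed templates* (Theorem 6.1). For every VASS there is a number $K$ with the following property. If $s,t$ have $n$-bit counter values and $t$ is not reachable from $s$, then they are separated by an inductive invariant that, in each state, is a Boolean combination of constraints
$$\lambda\cdot x\le c\quad(\|\lambda\|\le K,\ |c|\le 2^{n^K})\qquad\text{and}\qquad x_i\equiv r \pmod{K!}.$$
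2. *Size of invariants* (Theorem 5.1). Every negative instance has an invariant of Ackermannian size, and of primitive recursive size if the dimension is fixed.
3. *Tests and parameters* (Section 6.6). Both results hold with disequality tests, in every dimension. The first also holds for Presburger-definable families of source and target sets.

We prove that the finite abstraction defined by these constraints has no spurious answers. A path in the abstraction is a run interrupted by *jumps* between indistinguishable configurations. Linear programming duality shows that cycles of the VASS can make up for the jumps. The main difficulty is to do this with cycles that do not depend on the source and target.

## 2 Related Work

**Invariants.** Leroux's first proof [16] uses the decomposition of Mayr, Kosaraju, and Lambert [22, 14, 15], and his second [17] avoids it. Recent work gives a forward-only construction [4] and treats branching systems [5]. Tools search for such invariants by property-directed reachability [3].

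Czerwiński and Jędrych [8] prove lower bounds on the size of invariants and discuss the prospect of upper bounds. We have not found a general upper bound in the literature. It may be possible to extract one by combining [16] with the effective decompositions of [21, 12]. Such a construction would have coefficients that depend on the source and target. We know of no earlier result on templates independent of them. The closest idea is the replacement of large reachability sets by small semilinear sets in dimension three [7].

**Counter systems.** Reachability in VASS is Ackermann-complete [21, 9, 19], and it is PSPACE-hard for one fixed VASS [10]. Disequality tests on a single counter are studied in [1, 6].

Several of our ingredients are borrowed. Section 5 adapts the classical decomposition to runs with jumps, using the rank of Leroux and Schmitz [21]. Dual solutions serve as potentials across components in [26] too. Lemma 4.3 is Rackoff's argument [23]. Lemma 6.2 is in the spirit of ideal decompositions [20], and Lemma 6.3 adapts Leroux's analysis of transformer relations [17]. The patterns of Appendix B resemble the witnesses of exponential growth in [18].

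## 3 VASS and Their Regions

We write $\|\cdot\|$ for the maximum norm. A *VASS* of dimension $d\ge1$ has a finite set $Q$ of states and a finite set of transitions in $Q\times\mathbb Z^d\times Q$. Throughout, $B\ge1$ bounds the norms of the updates. The *effect* $\mathrm{eff}(\rho)$ of a path $\rho$ is the sum of its updates. A *cycle* is a closed path, possibly empty and not necessarily simple.

**Configurations and runs.** A configuration is a pair $(q,x)\in Q\times\mathbb N^d$. A transition $(p,u,q)$ gives a *step* from $(p,x)$ to $(q,x+u)$ if both are configurations. A *run* is a sequence of steps. An *inductive invariant* is a set of configurations closed under steps. It *separates* $s$ from $t$ if it contains $s$ but not $t$.

**Regions.** Let $K,R\ge1$. Configurations $(p,x)$ and $(q,y)$ lie in the same *$(K,R)$-region* if

- $p=q$ and $x\equiv y\pmod{K!}$, and
- for each $\lambda\in\mathbb Z^d$ with $\|\lambda\|\le K$, the numbers $\lambda\cdot x$ and $\lambda\cdot y$ are equal, or both greater than $R$, or both less than $-R$.

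There are at most $|Q|\,(K!)^d(2R+3)^{(2K+1)^d}$ regions.

A *jump* goes from a configuration to any configuration in its region. Note that a jump cannot change a counter whose value is at most $R$. A *$(K,R)$-pseudo-run* is a sequence of *moves*, each a step or a jump. We call $(K,R)$ *exact* for $s,t$ if the existence of a pseudo-run from $s$ to $t$ implies the existence of a run. Exactness is preserved when $K$ or $R$ grows.

**Lemma 3.1.** *If $(K,R)$ is exact for $s,t$ and $t$ is not reachable from $s$, then some union of $(K,R)$-regions is an inductive invariant separating $s$ from $t$.*

*Proof.* Take all configurations reachable from $s$ by pseudo-runs. ∎

**Disequality tests.** In a *VASS with disequality tests*, each state carries finitely many constraints $x_i\ne k$. Runs and pseudo-runs may visit only configurations that satisfy them.

> Until Section 6.6, our VASS have no tests.

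## 4 Getting to Know Pseudo-runs

A *segment* $\sigma$ is the part of a pseudo-run between two positions, which may coincide. We write $\mathrm{eff}(\sigma)$ for the sum of the updates of its steps, and $\mathrm{jmp}(\sigma)$ for the sum of the displacements of its jumps.

Let $F$ be a set of counters that stay at most $R$ on $\sigma$. The *graph of $\sigma$ over $F$* has as vertices the configurations of $\sigma$, restricted to the state and $F$. Its edges are the steps of $\sigma$. Jumps do not change the vertex, so $\sigma$ traces a path in this graph.

Suppose a pseudo-run is divided into segments $\sigma_1,\dots,\sigma_k$, where consecutive segments share a position or are joined by a step. Let $\lambda_1,\dots,\lambda_k$ be integer vectors of norm at most $K$. Their *potential* is the sequence of values $\lambda_1\cdot x$ along $\sigma_1$, then $\lambda_2\cdot x$ along $\sigma_2$, and so on. Changes in this sequence that are not due to jumps are called *ordinary*.

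**Lemma 4.1 (Trapping).** *Let $2g\le R$. Suppose a potential starts and ends in $[-g,g]$, and its ordinary changes over every interval sum to at least $-g$. Then it stays in $[-2g,2g]$, and no jump changes it.*

*Proof.* A jump that changes the potential has both values above $R$ or both below $-R$. Suppose some value exceeds $R$. Start at the last such value, and stop at the next value below $-R$, or at the end if there is none. No jump in this interval changes the potential. So the interval ends above $R-g\ge g$, a contradiction.

Similarly, a first value below $-R$ would be at least $-2g$, which is impossible. Hence jumps never change the potential. The bounds follow by comparison with its first and last values. ∎

The next two lemmas are proved in Appendix A.

**Lemma 4.2.** *Consider a graph with at most $g$ vertices, integer weights in $[-b,b]$, and no negative cycle. Let $E_0$ be the set of edges on cycles of weight zero. Every cycle in $E_0$ has weight zero. A path of weight $w$ satisfies $w\ge -gb$ and uses edges outside $E_0$ at most $g(w+gb+1)$ times.*

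Suppose the positions of $\sigma$ are coloured so that the colour determines the state and is preserved by jumps. A *shortcut* of $\sigma$ is a path obtained by deleting some factors between equally coloured positions, and then all remaining jumps.

**Lemma 4.3.** *Let $\ell\ge\max(B,2)$ bound the number of colours, and suppose $\theta=\ell^{(3d+2)^d}\le R$. Let $I$ be a set of counters, each of which reaches $\theta$ somewhere on $\sigma$. Then some shortcut of length at most $\theta$, started from the first configuration of $\sigma$, keeps the counters in $I$ nonnegative and ends with all of them at least $\ell$.*

We use standard facts on polyhedra and lattices from [25].

## 5 Invariants for a Single Instance

We first treat one instance at a time. This case shows in a simple setting how jumps are removed.

**Theorem 5.1.** *There is an elementary function $f_1$ such that the following holds, where $f_{r+1}(x)=f_r^{\,f_1(x)}(f_1(x))$ and superscripts denote iteration. If $d,|Q|,B$ and the counter values of $s,t$ are at most $\nu$, then $(K,K)$ is exact for $s,t$ with $K=f_{d+1}(\nu)$.*

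Fix a $(K,K)$-pseudo-run $\pi$ from $s$ to $t$. A *decomposition of size $h\ge\nu$* writes $\pi=\sigma_1e_1\sigma_2\cdots e_{k-1}\sigma_k$, where $k\le h$ and the $e_j$ are steps. It also specifies sets $F_j$ of counters that stay at most $h$ on $\sigma_j$. The graph $\Gamma_j$ of $\sigma_j$ over $F_j$ must be strongly connected.

The *dimension* of $\sigma_j$ is that of the space $V_j$ spanned by the effects of cycles of $\Gamma_j$. Strong connectivity can always be restored by cutting at the steps between strongly connected components (SCCs). In particular, $\pi$ has a decomposition of size $\nu$ with all $F_j$ empty.

**Lemma 5.2.** *There is an elementary function $f$ with the following property. Given a decomposition of size $h$ with $f(h)\le K$, either $t$ is reachable from $s$, or one segment can be replaced by segments of smaller dimension, giving a decomposition of size $f(h)$.*

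*Proof.* In this proof, *small* means bounded by an elementary function of $h$ that is independent of the instance. We take $f$ above all the bounds that occur.

*Cycles.* Let $x_j$ be the last counter vector of $\sigma_j$. Consider the system
$$y_{j-1}+\sum_{\gamma}n_{j,\gamma}\,\mathrm{eff}(\gamma)-y_j=0\qquad(1\le j\le k),\tag{1}$$
where $\gamma$ ranges over the simple cycles of $\Gamma_j$ and $y_0=y_k=0$. The unknowns are the $n_{j,\gamma}$ and the coordinates of $y_1,\dots,y_{k-1}$, all nonnegative. Call an unknown *free* if it is positive in some solution.

By Farkas' lemma, some small integer vector $(\lambda_1,\dots,\lambda_k)$ has nonnegative product with every column of (1), and positive product with the columns of non-free unknowns. These products are $\lambda_j\cdot\mathrm{eff}(\gamma)$ and the coordinates of $\lambda_{j+1}-\lambda_j$.

Across $e_j$, the potential changes by $(\lambda_{j+1}-\lambda_j)\cdot x_j$ plus a small amount. By Lemmas 4.2 and 4.1, the potential is therefore small everywhere and is not changed by jumps. Call counter $i$ *pinned* at boundary $j$ if $y_j(i)$ is zero in all solutions. It follows that pinned counters have small values at that boundary.

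Suppose some $n_{j,\gamma}$ is not free. By Lemma 4.2, only a small number of steps of $\sigma_j$ lie on no cycle of $\lambda_j$-weight zero. Cut at these steps and then between SCCs. The new cycle spaces lie in $V_j\cap\lambda_j^\perp\subsetneq V_j$, and we are done. So assume that all $n_{j,\gamma}$ are free.

*Pumps.* Call a counter *rigid* in $\sigma_j$ if $V_j$ vanishes on it. Colour $\sigma_j$ by the vertices of $\Gamma_j$. Take a small $\ell$ exceeding $B|\Gamma_j|$ plus the pinned values at both ends, and let $\theta$ be as in Lemma 4.3.

If a non-rigid counter stays below $\theta$ on $\sigma_j$, add it to $F_j$ and cut between SCCs. The new cycle spaces lie in $V_j$ and vanish on this counter, so we are done.

Otherwise, apply Lemma 4.3 to the non-rigid counters pinned at the entry, and return to the entry vertex by a simple path. This gives a cycle $\alpha_j$ that increases these counters and keeps them nonnegative. Symmetrically, there is a cycle $\beta_j$ at the exit vertex that does the same, when run backwards, for the non-rigid counters pinned at the exit.

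*Jumps.* Let $U\subseteq\mathbb Z^{dk}$ be the lattice generated by the free columns of (1), and let $J=(\mathrm{jmp}(\sigma_j))_j$. Consider a small integer vector orthogonal to $U$. The ordinary changes of its potential have small sum over every interval, since cycles contribute zero and only pinned counters contribute at boundaries. By Lemma 4.1, this vector is orthogonal to $J$.

Such vectors span $U^\perp$, so $J$ lies in the span of $U$. The index of $U$ among the integer points of its span is small, so it divides $K!$. Since $K!$ divides $J$, we get $J\in U$. Thus
$$\mathrm{jmp}(\sigma_j)=\xi_{j-1}+\sum_\gamma m_{j,\gamma}\,\mathrm{eff}(\gamma)-\xi_j$$
for integers $m_{j,\gamma}$ and integer vectors $\xi_j$ that vanish on pinned counters. Adding a large solution of (1) makes them all nonnegative.

Delete the jumps of $\sigma_j$ and insert $m_{j,\gamma}$ copies of each $\gamma$. The resulting path $\rho_j$ leads from the entry of $\sigma_j$ shifted by $\xi_{j-1}$ to its exit shifted by $\xi_j$, possibly through negative values.

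*Lifting.* Take an integer solution of (1) that is positive on all free unknowns. Scale it so that $y_{j-1}+\mathrm{eff}(\alpha_j)$ and $y_j-\mathrm{eff}(\beta_j)$ are positive on non-rigid counters, and so that it uses each edge of $\Gamma_j$ more often than $\alpha_j$ and $\beta_j$ together. By Euler's theorem, the surplus edges form a cycle $\gamma_j$ at the entry vertex. The path
$$\alpha_j^M\gamma_j^M\rho_j\beta_j^M$$
leads from the entry shifted by $\xi_{j-1}+My_{j-1}$ to the exit shifted by $\xi_j+My_j$.

For large $M$ this path is a run. A non-rigid counter is of order $M$ throughout, except in $\alpha_j^M$ or $\beta_j^M$ if it is pinned at that end. There it is nonnegative by the choice of these cycles. A rigid counter $i$ has $y_{j-1}(i)=y_j(i)$. If this number is positive, the counter is of order $M$ throughout. Otherwise the counter is pinned, and at each vertex of $\Gamma_j$ it has the same small value as in $\sigma_j$.

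Joining these runs by the steps $e_j$ gives a run from $s$ to $t$. ∎

*Proof of Theorem 5.1.* Take $f_1=f$, increasing and with $f(x)>x$. For a decomposition of size $h$ with $k_r$ segments of dimension $r$, put $\mu=f_d^{k_d}\circ\dots\circ f_1^{k_1}(h)$, so that $\mu\ge h$.

Refining a segment of dimension $r$ does not increase $\mu$. For $r=1$ this is immediate. For $r>1$, there are afterwards at most $f(h)$ segments of lower dimension, and $f_{r-1}^{f(h)}(f(h))=f_r(h)$.

Initially $\mu\le f_d^\nu(\nu)$. Hence $f(h)\le f_d^{\nu+1}(\nu)\le K$ at all times, and Lemma 5.2 always applies. Since $(k_d,\dots,k_1)$ decreases lexicographically, the process ends with a run. ∎

**Corollary 5.3.** *Non-reachability in VASS is witnessed by quantifier-free Presburger invariants of Ackermannian size. In each fixed dimension, the size is primitive recursive.*

Checking an invariant takes elementary time, and shortest runs have at most Ackermannian length [21]. So Leroux's algorithm, which enumerates runs and formulas by size, terminates in Ackermannian time. A primitive recursive bound for all dimensions would contradict [9, 19].

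## 6 Templates for All Instances

In Section 5, the number of segments grows with the source and target, and so do the vectors $\lambda_j$. We now remove this dependence.

**Theorem 6.1.** *For every VASS there is a $K$ such that, for all $n\ge2$, the pair $(K,2^{n^K})$ is exact for all configurations $s,t$ with counter values below $2^n$.*

By Lemma 3.1, this gives the invariants announced in the introduction.

### 6.1 Moderate and Huge Numbers

Fix a VASS and suppose that every $K$ has a counterexample. Pass to an ultrapower over a nonprincipal ultrafilter on the values of $K$. We obtain an infinite $K$, a number $n\ge2$, and an internal $(K,R)$-pseudo-run $\pi$ with $R=2^{n^K}$. Its endpoints $s,t$ have counter values below $2^n$, and no internal run joins them. We will construct such a run.

We use the transfer and overspill principles [11]. *Standard* objects are the ordinary ones, and ${}^*X$ is the extension of a standard set $X$. Segments, paths and graphs are internal. The notation $O(x)$ hides a standard factor, and $o(x)$ an infinitesimal one.

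Put $m=nK$. A number is *moderate* if its absolute value is at most $2^{m^c}$ for some standard $c$, and *huge* otherwise. Then:

- $m$ is infinite and moderate, the values in $s,t$ are moderate, and $R$ is huge;
- sums and products of two moderate numbers are moderate;
- if $g$ is moderate and $r\le m^c$ with $c$ standard, then $g^r$ is moderate.

Jumps are divisible by all standard positive integers. Lemma 4.1 applies to all standard $\lambda_j$ and all moderate $g$.

### 6.2 Homogeneous Segments and Their Loops

For a segment $\sigma$, let $H(\sigma)$ be the set of counters that are huge somewhere on it, and let $S(\sigma)$ be the other counters. A position *covers* a partial configuration if it has the same state and at least the given counter values. Let $D(\sigma)$ be the set of standard elements of $Q\times\mathbb N^{S(\sigma)}$ covered in $\sigma$. We omit $\sigma$ when it is clear.

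The set $D$ is downward closed. By Dickson's lemma, its complement has finitely many minimal elements, and none of them is covered in $\sigma$. Hence every configuration of $\sigma$, restricted to $S$, lies in ${}^*D$.

A subsegment is *full* if it has the same $H$ and $D$ as $\sigma$. We call $\sigma$ *homogeneous* if it can be cut into an infinite (hyperfinite) number of full pieces.

**Lemma 6.2.** *Every segment is a concatenation of a standard number of homogeneous segments and single moves.*

*Proof.* Order the pairs $(H,D)$ lexicographically by inclusion. This order is well-founded by Dickson's lemma, and a subsegment that is not full has a smaller pair. We use induction on this order.

Enumerate $D$ as $c_1,c_2,\dots$, with repetitions if needed. Call a subsegment *$i$-full* if it covers $c_1,\dots,c_i$ and each counter in $H$ exceeds $2^{m^i}$ somewhere on it. This condition is internal. A subsegment is full exactly when it is $i$-full for all standard $i$.

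Suppose that, for every standard $i$, the segment can be cut into $i$ pieces that are $i$-full. By overspill this holds for an infinite $i$, so the segment is homogeneous.

Otherwise fix a standard $i$ for which it fails. No single position is $i$-full, since pieces may have length zero. Repeatedly remove the longest prefix that is not $i$-full, together with the next move if there is one. A prefix and its move together are $i$-full, so this stops within $i$ rounds. The induction hypothesis applies to each prefix. ∎

**Loops.** An *$S$-loop* with *root* $(q,c)\in Q\times\mathbb N^S$ is a cycle at $q$ that has zero effect on $S$ and keeps the counters in $S$ nonnegative when started from $c$.

The graph of $\sigma$ over $S$ has moderate size. Say that a standard rational subspace $W$ *carries* $\sigma$ if this graph has an internal set $E$ of edges such that

- all cycles in $E$ have effect in ${}^*W$, and
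- the number of steps of $\sigma$ outside $E$ is moderate.

The whole space carries $\sigma$. **For each segment $\sigma$, we fix such a $W$ of least dimension, together with $E$.** Steps outside $E$ are *exceptional*. For a single move, $W=\{0\}$.

An *admissible loop* is a standard $S$-loop with root in $D$ and effect in $W$. Let $C$ be the real convex cone, and $L$ the lattice, generated by the effects of admissible loops. By transfer,
$$\text{every cycle in }E\text{ has its effect in }{}^*C\cap{}^*L.\tag{2}$$

**Lemma 6.3.** *The closure $\overline C$ is a rational polyhedral cone.*

The proof is in Appendix B.

**Simulation.** Let $\tau$ be a subsegment of $\sigma$, and let $S'\supseteq S$ be a set of counters that are moderate throughout $\tau$. Write $e(a)$ for the sum of the updates of the steps of $\sigma$ before position $a$. A path *simulates* a pair of positions $(a,b)$ of $\tau$ on $S'$ if

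- it takes the state and $S'$-values at $a$ to those at $b$, keeping these counters nonnegative, and
- its effect lies in $e(b)-e(a)+{}^*L$.

Simulations compose. Here $L$ and $E$ always belong to the enclosing segment $\sigma$.

Colour each position of $\tau$ by its state, its $S'$-values, and the number of exceptional steps before it. The colours and the steps of $\tau$ form the *colour graph*, which has moderate size. Each of its SCCs is visited during one interval of $\tau$, called a *block*.

**Lemma 6.4.** *Cycles of the colour graph are $S'$-loops with effect in ${}^*L$. Every path in it from the colour of $a$ to the colour of $b$ simulates $(a,b)$ on $S'$.*

*Proof.* A cycle has no exceptional step, so (2) applies. The blocks form a chain joined by single edges. Within a block, two paths with the same ends can be closed by the same return path, so their effects agree modulo ${}^*L$. This proves the claim for $a\le b$. For $b<a$, the path forms a cycle together with the part of $\tau$ from $b$ to $a$. ∎

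Such a path exists whenever the block of $b$ is not earlier than that of $a$. We call a simple one a *connector*.

### 6.3 Removing the Jumps

Write $\pi=\sigma_1\cdots\sigma_k$ as in Lemma 6.2, with $k$ standard. Let $x_0,\dots,x_k$ be the counter vectors at the boundaries, and let $W_j,E_j,C_j,L_j$ belong to $\sigma_j$.

**Lemma 6.5.** *There are moderate integer vectors $x'_0,\dots,x'_k$ and standard $y_0,\dots,y_k\in\mathbb N^d$ such that:*

1. *$x'_j$ agrees with $x_j$ on its moderate coordinates, and $y_j$ is positive exactly on its huge coordinates;*
2. *$x'_j-x'_{j-1}\in\mathrm{eff}(\sigma_j)+{}^*L_j$;*
3. *$y_j-y_{j-1}$ is a combination, with positive integer coefficients, of effects of admissible loops of $\sigma_j$, and these effects generate $L_j$.*

*Proof.* Let $O_j$ be the cone of nonnegative vectors supported on the huge coordinates of $x_j$. Thus $O_0=O_k=\{0\}$. Define
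$$\Phi(y,v)=(y_{j-1}+v_j-y_j)_{1\le j\le k},\qquad Z=\Phi\Big(\prod_jO_j\times\prod_j\overline{C_j}\Big).$$
By Lemma 6.3, $Z$ is a standard rational polyhedral cone. We claim that $Z$ is a linear subspace, and that $J=(\mathrm{jmp}(\sigma_j))_j$ lies in ${}^*Z$.

Let $\lambda=(\lambda_1,\dots,\lambda_k)$ be a standard integer vector that is nonnegative on $Z$. Then $\lambda_j$ is nonnegative on $C_j$, and $\lambda_{j+1}-\lambda_j$ is nonnegative on the huge coordinates of $x_j$.

By (2), the graph $E_j$ has no cycle of negative $\lambda_j$-weight. Apply Lemma 4.2 between consecutive exceptional steps. It shows that the ordinary changes of the potential over any interval sum to at least $-g$, for one moderate $g$. By Lemma 4.1, the potential is moderate everywhere and is not changed by jumps. This has three consequences.

- We have $\lambda\cdot J=0$.
- The number $(\lambda_{j+1}-\lambda_j)\cdot x_j$ is moderate. So $\lambda_{j+1}-\lambda_j$ vanishes on $O_j$.
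- By Lemma 4.2 again, only moderately many steps of $\sigma_j$ lie on no zero-weight cycle of $E_j$. So $W_j\cap\lambda_j^\perp$ carries $\sigma_j$. By minimality, $\lambda_j$ vanishes on $W_j$, and hence on $C_j$.

Thus $\lambda$ vanishes on $Z$ and on $J$. The dual cone of $Z$ is generated by finitely many integer vectors, so the claim follows.

Since $Z$ is a subspace, $0$ lies in its relative interior. So $\Phi(y,v)=0$ for some $y_j$ and $v_j$ in the relative interiors of $O_j$ and $C_j$. We may take them rational. Choose finitely many admissible loops whose effects generate $L_j$. Subtracting a small rational multiple of their sum from $v_j$ leaves a rational point of $C_j$. After clearing denominators, we obtain item 3 and the required supports.

Let $\Lambda$ be the product of the lattices of integer vectors in the spans of the $O_j$ and of the lattices $L_j$. Then $\Phi(\Lambda)$ has finite, standard index in $Z\cap\mathbb Z^{dk}$. This index divides $J$, so $J\in\Phi({}^*\Lambda)$.

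Let $\bar x_j$ be $x_j$ with its huge coordinates set to zero. By Lemma 6.4, $\mathrm{eff}(\sigma_j)\in b_j+{}^*L_j$ for a moderate $b_j$. Since $x_j=x_{j-1}+\mathrm{eff}(\sigma_j)+\mathrm{jmp}(\sigma_j)$, the moderate vector $(\bar x_j-\bar x_{j-1}-b_j)_j$ lies in $\Phi({}^*\Lambda)$.

The surjection $\Lambda\to\Phi(\Lambda)$ of free abelian groups has a standard linear right inverse. Hence this vector has a moderate preimage $(\xi,w)\in{}^*\Lambda$. Put $x'_j=\bar x_j+\xi_j$. Then $x'_j-x'_{j-1}=b_j+w_j$, which gives item 2. ∎

### 6.4 Balanced Pumping

In Section 5 we raised counters by repeating a cycle. Now there may be no such cycle, because a counter can become huge while remaining bounded, as in the doubling example. We must still raise all counters in $H$ to the same order of magnitude, at a cost of that order.

**Lemma 6.6.** *Let $\sigma'$ be a full prefix of $\sigma$, and let $A$ be the set of counters that are huge at its start. For every sufficiently large moderate $M$, there are a standard $\varepsilon>0$ and a path of length at most $M$ that*

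- *simulates a prefix of $\sigma'$ on $S$, and*
- *started from the first configuration of $\sigma$, keeps the counters in $H\setminus A$ nonnegative and ends with all of them at least $\varepsilon M$.*

The proof is in Appendix B. Its idea is as follows. Lemma 4.3 raises counters to a level $\ell$, but at polynomial cost. Once they are there, connectors are cheap compared with the counter values. This lets us go from $\ell$ to $\ell^{3/2}$ at linear cost. A standard number of repetitions makes the initial cost negligible.

### 6.5 Building the Run

*Proof of Theorem 6.1.* Take the vectors of Lemma 6.5 and a sufficiently large moderate integer $M$. In particular, the $x'_j$ and the sizes of the colour graphs of the $\sigma_j$ are $o(M)$. Put $z_j=x'_j+My_j$. These vectors are nonnegative, and $z_0,z_k$ are the counter vectors of $s,t$.

It suffices to find, for each $j$, a run from $z_{j-1}$ to $z_j$ between the end states of $\sigma_j$. If $\sigma_j$ is a single move, then $L_j=\{0\}$ and $z_j-z_{j-1}=\mathrm{eff}(\sigma_j)$. We use the same transition for a step, and the empty run for a jump.

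Now let $\sigma_j$ be homogeneous, and drop the index from $S,H,L$. Write $y_j-y_{j-1}=\sum_{i=1}^p\alpha_iu_i$ as in Lemma 6.5, where $u_i$ is the effect of an admissible loop $\gamma_i$. Fix a homomorphism $\psi\colon L\to\mathbb Z^p$ with $\sum_i\psi_i(w)u_i=w$. Fix a standard $\eta>0$ such that $B\eta\le1/4$ and $3B\eta\|\psi(w)\|\le\|w\|$ for all $w$. These choices do not depend on $M$.

Apply Lemma 6.6, with bound $\eta M$, to the first full piece of $\sigma_j$. The counters in $A$ start at $M-o(M)$ or more in $z_{j-1}$, and the other counters agree with $x_{j-1}$. So we get a run $\rho^-$ from $z_{j-1}$ to a vector $w^-$. The same argument in the reverse VASS, applied to the last piece, gives a run $\rho^+$ from a vector $w^+$ to $z_j$. For some standard $\varepsilon>0$, both $w^-$ and $w^+$ are at least $\varepsilon M$ on $H$.

Choose a large standard number $r$ of other full pieces. In each of them, choose positions covering the roots of $\gamma_1,\dots,\gamma_p$. Join these positions in order by connectors, starting where $\rho^-$ ends and ending where $\rho^+$ starts. This gives a path $\rho$ of length $o(M)$, and $\rho^-\rho\rho^+$ simulates $\sigma_j$ on $S$. Hence
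$$w=x'_j-x'_{j-1}-\mathrm{eff}(\rho^-\rho\rho^+)$$
lies in ${}^*L$ and has norm at most $3B\eta M$. The integers $n_i=\alpha_iM+\psi_i(w)$ are therefore nonnegative and at most $(\alpha_i+1)M$. They satisfy
$$w^+-w^-=\mathrm{eff}(\rho)+\sum_in_iu_i.$$

Insert $n_i$ copies of $\gamma_i$ into $\rho$, spread as evenly as possible over its $r$ chosen positions. The resulting path leads from $w^-$ to $w^+$ and keeps $S$ nonnegative. On $H$, it stays within distance $cM/r+o(M)$ of the line segment from $w^-$ to $w^+$, where $c$ is standard and independent of $r$. For $r>2c/\varepsilon$ it is a run.

We have built an internal run from $s$ to $t$, a contradiction. ∎

**Remark 6.7.** For a fixed VASS, the invariants have size $2^{\mathrm{poly}(n)}$. A region is described by polynomially many bits, and the existence of a step between two regions is an integer program. So the abstraction can be explored in polynomial space. Quantifier-free invariants of size $\mathrm{poly}(n)$ cannot always exist unless $\mathsf{PSPACE}=\mathsf{NP}^{\mathsf{NP}}$, by [10].

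### 6.6 Adding Disequality Tests and Parameters

**Corollary 6.8.** *Theorem 6.1 and Corollary 5.3 hold for VASS with disequality tests.*

*Proof.* Let $b$ exceed all tested constants, and store the counter values modulo $b$ in the state. A test $x_i\ne k$ holds automatically unless $x_i\equiv k\pmod b$. In that case it is equivalent to $x_i\ge b$, which we check by subtracting $b$ and adding it back.

This gives a VASS without tests, of the same dimension and at most exponentially larger. Its runs correspond to those of the original system. For $K\ge b$, jumps preserve residues modulo $b$, so pseudo-runs lift to it. Exactness therefore carries over. ∎

**Corollary 6.9.** *Fix a VASS with disequality tests and Presburger-definable families $\mathit{Init}_p$ and $\mathit{Bad}_p$ of sets of configurations that satisfy the tests, indexed by $p\in\mathbb N^k$. There is a $K$ with the following property. If $n\ge2$, $\|p\|<2^n$, and no run leads from $\mathit{Init}_p$ to $\mathit{Bad}_p$, then some union of $(K,2^{n^K})$-regions is an inductive invariant that contains $\mathit{Init}_p$ and avoids $\mathit{Bad}_p$.*

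*Proof.* Both families are semilinear. Add two groups of $k$ counters. An initial phase generates a pair $(p',c)$ with $c\in\mathit{Init}_{p'}$ and subtracts $p'$ from the first group. A final phase consumes some $c'\in\mathit{Bad}_{p''}$ and adds $p''$ to the second group.

The source holds $p$ in the first group, the target holds $p$ in the second, and all other values are zero. A run between them exists exactly when $\mathit{Init}_p$ reaches $\mathit{Bad}_p$. A pseudo-run from $\mathit{Init}_p$ to $\mathit{Bad}_p$ lifts to a pseudo-run between them. Apply Corollary 6.8, and take the configurations reachable from $\mathit{Init}_p$ by pseudo-runs. ∎

## 7 Conclusions

Every VASS has an exact region abstraction whose linear forms and modulus depend only on the system. The source and target affect only the range of the constants. For a single instance, Ackermannian precision is enough. In particular, a search for invariants can be confined to one explicit sequence of finite abstractions.

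Two questions remain. Our proof of Theorem 6.1 uses compactness and gives no bound on $K$. Is $K$ computable from the VASS, and is it Ackermannian, as in Theorem 5.1? Also, our constants are quasi-polynomial in the counter values of the source and target. Can they be made linear?

## A Details for Section 4

*Proof of Lemma 4.2.* Let $\gamma$ be a cycle in $E_0$. For each occurrence of an edge in $\gamma$, choose a zero-weight cycle through it. Removing $\gamma$ from the multiset union of these cycles leaves a union of cycles, of nonnegative weight. So the weight of $\gamma$ is at most zero, and hence zero.

A path decomposes into a simple path, of weight at least $-gb$, and simple cycles. Each simple cycle that leaves $E_0$ has weight at least $1$. So there are at most $w+gb$ of them. ∎

*Proof of Lemma 4.3.* Put $p_k=\ell^{(3d+2)^k}$. We prove the statement with $p_k$ in place of $\theta$, by induction on $k=|I|$. For $k=0$, delete factors until no colour repeats.

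Let $|I|=k+1$, and let $a$ be the first position at which some $i\in I$ is at least $p_k^3$. Jumps up to $a$ do not change the counters in $I$. Before $a$, delete factors between positions with the same colour and the same $I$-values. At most $\ell p_k^{3d}$ steps remain, and they lead to the $I$-values at $a$.

Every other counter in $I$ reaches $p_{k+1}$ at or after $a$. Apply the induction hypothesis to $I\setminus\{i\}$ from $a$. Along that shortcut, counter $i$ stays at least $p_k^3-Bp_k\ge\ell$. The total length is at most $\ell p_k^{3d}+p_k\le p_{k+1}$. ∎

## B Details for Section 6

### B.1 Proof of Lemma 6.3

All objects in this proof are standard. The set $D$ is a finite union of sets $\{(q,c):c\le u\}$ with $u\in(\mathbb N\cup\{\omega\})^S$. A finite sum of polyhedral cones is closed, so it suffices to treat one such set.

Let $F$ be the set of finite coordinates of $u$. The admissible loops are the cycles at $q$ whose effect lies in $W$ and vanishes on $S$, and which keep $F$ nonnegative from $u$. They are closed under concatenation.

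Let $I\subseteq F$ consist of the counters that are bounded over all admissible loops started from $u$. Restricted to the state and $I$, these loops trace a finite strongly connected graph $\Gamma$. Let $C'$ be the set of effects of nonnegative circulations in $\Gamma$, restricted to those effects that lie in $W$ and vanish on $S$. This is a rational polyhedral cone containing $C$. We show that $C'\subseteq\overline C$.

Let $i\in F\setminus I$. By Dickson's lemma there are admissible loops $\alpha\beta$ and $\alpha'\beta'$ such that $\alpha$ and $\alpha'$ end at the same vertex of $\Gamma$, and $v=\mathrm{eff}(\alpha')-\mathrm{eff}(\alpha)$ is nonnegative on $F$ and positive on $i$. On $F$, the cycle $\alpha'\beta$ gives a run from $u$ to $u+v$, and $\alpha\beta'$ gives a run back. Their combined effect equals that of the two admissible loops.

Concatenating over all $i$, we obtain cycles $\mu$ and $\mu'$ such that every $\mu^a\mu'^a$ is admissible. The effect of $\mu$ is zero on $I$ and positive on $F\setminus I$.

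Let $\varphi$ be a nonnegative integer circulation with effect in $C'$. Let $\varphi_0$ count the edges of an admissible loop that traverses all of $\Gamma$. For each $k$, Euler's theorem turns $k\varphi+\varphi_0$ into a cycle $\gamma$ at the initial vertex. For a large enough $a$, the loop $\mu^a\gamma^r\mu'^a$ is admissible for every $r$. Letting $r\to\infty$ gives $\mathrm{eff}(\gamma)\in\overline C$. Letting $k\to\infty$ then gives $\mathrm{eff}(\varphi)\in\overline C$. ∎

### B.2 Growth Phases

Let $P$ be a nonempty set of counters. A subsegment $\tau$ of $\sigma$ is a *growth phase* for $P$ if

- each counter in $P$ is moderate at the start of $\tau$ and huge somewhere on it, and
- on each prefix of $\tau$, either all counters in $P$ stay moderate or none does.

Call a position *early* if the counters in $P$ are moderate up to it.

**Lemma B.1.** *Let $\tau$ be a growth phase for $P$, and let $S'\supseteq S$ be moderate throughout $\tau$. For every sufficiently large moderate $M$, some path of length at most $M$ simulates $\tau$ on $S'$, keeps $P$ nonnegative from the first configuration of $\tau$, and ends with all counters in $P$ at least $\varepsilon M$, for a standard $\varepsilon>0$.*

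Fix an infinite moderate $g$ that exceeds $B$ times the number of colours of $\tau$.

Let $P'\subseteq P$ be nonempty. A *pattern* for $P'$ consists of a nonempty set $U\subseteq P'$ and a $d\times d$ array of rooted $S'$-loops with effects in $W$, such that

- the total effect of each row is zero on $P'\setminus U$, and
- the total effect of the array is positive on $U$.

An *occurrence* of a pattern is an array of positions of $\tau$ covering the roots. Each row must lie in one block, and these blocks must be in weakly increasing order.

The arrays of roots of standard patterns form an upward closed set. Fix one standard pattern for each of its finitely many minimal elements, and call these patterns *basic*. By transfer, wherever an internal pattern occurs, a basic one occurs too. The loops of an occurring basic pattern are admissible for $\sigma$. So inserting them at the positions of the occurrence preserves simulation.

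**Claim B.2.** *There is a standard $c$ with the following property. Suppose no basic pattern for $P'$ occurs within the blocks that meet an interval $[a,b]$. If the counters in $P'$ are at most $h\ge1$ at $a$, and $g^ch\le R$, then they are at most $g^ch$ throughout $[a,b]$.*

*Proof.* Shorten the interval so that it ends at the first violation, if there is one. Then its jumps do not change $P'$. Let $x_0,x_1,\dots$ be the $P'$-values at $a$, at the first positions of the subsequent blocks, and at $b$. There are at most $g$ differences $x_i-x_{i-1}$. Up to an error of norm $g$, each is a nonnegative combination $v_i$ of effects of simple cycles in one block. These effects have norm at most $g$.

Suppose all $x_i$ are at most $h'\ge h$ outside a nonempty set $U\subseteq P'$. Initially this holds with $U=P'$ and $h'=h$. We show that one more counter is bounded by $g^{O(1)}h'$. At most $d$ repetitions then prove the claim, with $c$ depending only on $d$.

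By Carathéodory's theorem, we may assume that $v_i$ uses at most $d$ cycles. Consider the nonnegative coefficient vectors for these cycles that give the same values as $v_i$ on $P'\setminus U$. They form a polyhedron. By Cramer's rule, its vertices have norm $g^{O(1)}h'$, and its recession cone has integer generators of norm $g^{O(1)}$.

So, up to an error $g^{O(1)}h'$, the vector $v_i$ is a nonnegative combination of *row effects*. A row effect is a nonnegative integer combination of at most $d$ cycle effects from one block that has norm $g^{O(1)}$ and vanishes on $P'\setminus U$.

No nonnegative combination of row effects from these blocks is positive on $U$. Otherwise $d$ of them would suffice, and clearing denominators would give an occurrence of a pattern. By linear programming duality, some nonzero $\lambda\ge0$ supported on $U$ is nonpositive on all row effects. Taking an extreme ray, we may assume that $\lambda$ is an integer vector of norm $g^{O(1)}$.

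It follows that $\lambda\cdot x_i\le g^{O(1)}h'$ for all $i$. Since $x_i\ge0$, this bounds every counter in the support of $\lambda$. ∎

**Claim B.3.** *Let $a$ be early and $r\le m^{O(1)}$. There is a sequence of $r$ occurrences of basic patterns for $P'$, repetitions allowed, whose rows lie in weakly increasing blocks from the block of $a$ onwards. The last of these blocks contains an early position.*

*Proof.* Let a moderate $h\ge1$ bound the counters in $P'$ up to $a$. We construct positions $a_0=a,a_1,\dots,a_r$ such that these counters are at most $g^{(c+1)j}h$ up to $a_j$. All these bounds are moderate.

The counters in $P'$ eventually become huge. So, by Claim B.2, a basic pattern occurs in the blocks from that of $a_j$ onwards. Take an occurrence that ends in the earliest possible block. If this is the block of $a_j$, put $a_{j+1}=a_j$. Otherwise let $a_{j+1}$ be the first position of that block. Claim B.2, applied to the preceding blocks, gives the next bound.

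Finally, $a_r$ is early because the counters in $P'$ are moderate up to it. ∎

**Claim B.4.** *Let $\ell\ge g^8$ be moderate and $\varepsilon>0$ standard. Suppose a simulation on $S'$ has reached an early position with all counters in $P$ at least $\varepsilon\ell$. It can be extended by at most $\ell^{3/2}$ steps, keeping $P$ nonnegative, so that it ends at an early position with all counters in $P$ at least $\varepsilon'\ell^{3/2}$, for a standard $\varepsilon'>0$.*

*Proof.* Let $P'$ be the set of counters not yet raised, initially $P$, and let $\delta>0$ be standard. We show how to raise a nonempty subset of $P'$ to $\delta\ell^{3/2}$.

Let the standard number $c_0$ exceed $B$ times the total length of every basic pattern. Define multiplicities
$$k_{j+1}=\big\lfloor(\varepsilon\ell/2+k_1+\dots+k_j)/c_0\big\rfloor\qquad(j\ge0).$$
Their sums grow geometrically and reach $\lceil\delta\ell^{3/2}\rceil$ after $r=O(\log\ell)$ terms. Reduce the last term so that this value is met exactly. As $\ell$ is moderate, $r\le m^{O(1)}$. Claim B.3 and the pigeonhole principle give $r$ successive occurrences of one basic pattern. Let $U$ be its set of counters.

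At the $j$th occurrence, execute every loop of the pattern $k_j$ times, row by row. Each row is executed in batches. A batch runs every loop of the row $\lfloor\ell^{3/4}\rfloor$ times, except that the last batch may use a smaller common number. Move between the positions of the loops by connectors. This is possible because each row lies in one block. Finish with a connector to an early position.

There are $O(\ell^{3/4})$ connectors, of total length $O(g\ell^{3/4})=o(\ell)$. We check the two kinds of counters in $P'$.

- On $P'\setminus U$, the loops of each batch have total effect zero and total length $O(\ell^{3/4})$. These counters therefore stay within $o(\ell)$ of their initial values.
- Before occurrence $j+1$, a counter in $U$ is at least $\varepsilon\ell+k_1+\dots+k_j-o(\ell)$. The loops at that occurrence lower it by at most $c_0k_{j+1}$. So it stays positive, and it ends at $\delta\ell^{3/2}$ or more.

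The extension has length at most $c_0\delta\ell^{3/2}+o(\ell)$. Choose $\delta$ so small that this is at most $\ell^{3/2}/d$, and that every counter raised earlier keeps half of its value. Remove $U$ from $P'$, halve $\varepsilon$, and repeat. After at most $d$ repetitions, $P'$ is empty. ∎

*Proof of Lemma B.1.* Put $c_1=(3d+2)^d$ and choose a standard $q$ with $c_1(2/3)^q\le1/2$. For $0\le j\le q$, let $\ell_j=(M/2)^{(2/3)^{q-j}}$. Let $M$ be so large that $\ell_0\ge g^8$.

Consider the shortest prefix of $\tau$ on which every counter in $P$ reaches $\theta=\lceil\ell_0\rceil^{c_1}$. A counter that reaches $\theta$ last is moderate on this prefix, so the prefix ends at an early position. By Lemmas 4.3 and 6.4, it can be simulated in $O(\sqrt M)$ steps, keeping $P$ nonnegative and ending with all counters in $P$ at least $\ell_0$.

Apply Claim B.4 with $\ell_0,\dots,\ell_{q-1}$ in turn. Then take a connector to the end of $\tau$. The counters in $P$ end at $\varepsilon M$ or more, for a standard $\varepsilon>0$. The total length is at most $M/2+o(M)$. ∎

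### B.3 Proof of Lemma 6.6

We split an initial part of $\sigma'$ into growth phases. Start with $X=A$, at the first position $a$ of $\sigma'$. We maintain that all counters outside $X$ are moderate up to $a$.

Suppose $X\ne H$. For a position $b\ge a$ of $\sigma'$, let $P(b)$ be the set of counters outside $X$ that are huge somewhere on $[a,b]$. These sets form a chain. Since $\sigma'$ is full, they are not all empty. Choose $b$ so that $P=P(b)$ is the least nonempty one.

Then $[a,b]$ is a growth phase for $P$, and the complement $S'$ of $X\cup P$ is moderate throughout it. Add $P$ to $X$ and continue from $b$. This gives at most $d$ phases, which do not depend on $M$.

Apply Lemma B.1 to the phases in order. Each simulation is exact on its set $S'$. So the counters raised in a later phase start that phase with the values they have in $\sigma$.

Give each phase a length bound $\delta M$, with $\delta\le1/d$ standard. Choose $\delta$ small enough that the counters raised in earlier phases keep half of their values. If $M$ is at least $m$ times each of the lower bounds required by Lemma B.1, then so large a $\delta M$ meets those bounds, because $m$ is infinite. The concatenation of the resulting paths has the required properties. ∎
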